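\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{lemma*}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\operatorname{BB}}

\begin{document}

\title{The bunkbed conjecture is approximately true}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasteleyn's bunkbed conjecture compares two connection probabilities in a graph made of two identical bunks joined by posts.
It predicts that a vertex is at least as likely to reach a target in its own bunk as it is to reach the copy of that target in the other bunk.
The conjecture is now known to be false, both for undirected graphs and for acyclic directed graphs.
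We bound the failure uniformly over all graphs, in two ways.
On every acyclic directed graph the conjecture holds up to a factor $2$.
On every graph, directed or not, it holds up to a factor $1/\theta$ once the percolation parameter is raised by $\theta$.
It follows that the infection probabilities of the contact process on $\ZZ^d$ decrease along each coordinate direction up to a factor $2$, in all dimensions, at all rates and at all times.
\end{abstract}

\maketitle

\section{Introduction and main results}

One expects that connection probabilities in percolation decrease with distance.
Kasteleyn proposed in 1985 a precise form of this expectation, now called the bunkbed conjecture (see \cite[Remark~5]{BK}).
It says that moving a target to its mirror image, on the far side of a plane of symmetry, does not make it easier to reach.
Gladkov, Pak and Zimin \cite{GPZ} disproved the conjecture, and Przyby{\l}owski \cite{Prz} disproved its version for acyclic directed graphs.
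These counterexamples leave open whether the underlying intuition is slightly wrong or badly wrong.
We prove two inequalities which limit the failure, with constants that do not depend on the graph.
We first describe the model.

Let $G=(V,E)$ be a finite graph, and let $H\subset V$.
Each edge of $G$ may be directed or undirected, and multiple edges are allowed.
To build the bunkbed $\BB(G,H)$, take a lower and an upper copy of $G$.
The copies of a vertex $x$ are called $x^-$ and $x^+$, and the copies of an edge $e$ are called $e^-$ and $e^+$.
Then identify $x^-$ with $x^+$ for each $x\in H$.
The identified vertices are the \emph{posts}.
Identifying them has the same effect as joining them by an undirected edge which is always open.

Next fix a vector $p=(p_e)_{e\in E}$ with entries in $[0,1]$.
Under the measure $\PP_p$ the edges of $\BB(G,H)$ are independent, and each of $e^-$ and $e^+$ is open with probability $p_e$.
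We write $x\to y$ if some open path leads from $x$ to $y$.
Paths follow the directed edges in their direction, and may have length zero.
The bunkbed conjecture is the inequality $\PP_p(v^-\to w^+)\leq \PP_p(v^-\to w^-)$ for $v,w\in V$.

\begin{theorem}\label{thm:two}
Let $G$ be a directed graph in which no directed cycle meets $H$; for instance, let $G$ be acyclic.
Then for all $p$ and all $v,w\in V$,
\begin{equation}\label{eq:two}
\PP_p(v^-\to w^+)\leq 2\,\PP_p(v^-\to w^-).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sprinkle}
Let $G$, $H$ and $p$ be arbitrary.
Let $\theta\in(0,1]$, and define $q$ by $1-q_e=(1-p_e)^{1+\theta}$.
Then for all $v,w\in V$,
\begin{equation}\label{eq:sprinkle}
\PP_q(v^-\not\to w^-)\leq \PP_p(v^-\not\to w^+)^{\theta}.
\end{equation}
In particular, $\PP_p(v^-\to w^+)\leq\theta^{-1}\,\PP_q(v^-\to w^-)$.
\end{theorem}

Note that $p_e\leq q_e\leq p_e+\theta$.
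Thus, along any sequence of bunkbeds, a connection across the bunks cannot appear at a lower threshold than the connection within one bunk.
If $\PP_p(v^-\to w^+)$ stays away from $0$, or tends to $1$, then $\PP_q(v^-\to w^-)$ does the same for every fixed $\theta>0$.
Both theorems remain valid if $H$ is random and independent of the edges, as in percolation on $G\times K_2$.
One averages over $H$, using Jensen's inequality in the case of \eqref{eq:sprinkle}.

A graph in space-time is acyclic, so Theorem~\ref{thm:two} applies to growth models on undirected graphs.
Let $(\xi_t)_{t\geq0}$ be the contact process on $\ZZ^d$ with $\xi_0=\{0\}$.
An infected site infects each neighbour at rate $\lambda>0$ and recovers at rate $\delta\geq0$.
Put $u_t(x):=\PP(x\in\xi_t)$.
If $\delta=0$, then $t\mapsto u_t(x)$ is the distribution function of the passage time from $0$ to $x$ in first-passage percolation with exponential weights.

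\begin{corollary*}
The following hold for all $d$, $\lambda$, $\delta$ and $t$, and all $x,y\in\ZZ^d$.
\begin{enumerate}
\item If $|x_i|\leq|y_i|$ for one index $i$, and $x_j=y_j$ for all $j\neq i$, then $u_t(y)\leq2\,u_t(x)$.
\item If $\|x\|_1\leq\|y\|_\infty$, then $u_t(y)\leq 2^{2d-1}u_t(x)$.
\end{enumerate}
Consequently $u_t(y)\leq C_d\,(1+\|y\|_\infty)^{-d}\,\EE|\xi_t|$, where $C_d$ depends only on $d$.
\end{corollary*}

Up to the constants, these are the inequalities which Messager and Miracle-Sol\'e \cite{MMS} and Schrader \cite{Sch} proved for the Ising model, where they turn averaged estimates into pointwise ones.
For the contact process on $\ZZ$, exact monotonicity goes back to Gray \cite{Gray}; see Andjel and Sued \cite{AS} for oriented percolation.
Those arguments are specific to one spatial dimension, and we know of no earlier statement of this kind for $d\geq2$ that covers all rates and times.
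The question of spatial monotonicity in first-passage percolation was raised by Hammersley and Welsh \cite{HW}.

Earlier positive results on the bunkbed conjecture give the exact inequality in special situations.
Van Hintum and Lammers \cite{HL} proved it for complete graphs, after de Buyer \cite{dB} had treated $p=\frac12$.
It is also known for complete bipartite graphs \cite{Ric}, for cactus graphs \cite{Den}, and on each fixed graph when $p$ is close enough to $1$ \cite{HKN}.
H\"aggstr\"om \cite{Hag} proved the analogue for the random-cluster model with cluster weight $2$.
The acyclic directed version is due to Leander \cite{Lea}.
Hollom \cite{Hol} found counterexamples for sites, hypergraphs and directed multigraphs, and the counterexample in \cite{GPZ} builds on his.
By \cite{Prz}, the constant in \eqref{eq:two} cannot be lowered to $1$.
The only general bound that we know of besides ours loses a factor $|H|$.
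It follows by summing over a post on the path and applying the inequalities of van den Berg--Kesten and Harris.

Both of our proofs reflect part of a configuration.
This device is standard in the subject (see for example \cite{Lin}), as are cluster explorations and sprinkling.
The proof of Theorem~\ref{thm:sprinkle} conditions on the configuration away from both copies of a set, as \cite{HL} does for a single vertex.
The main new step is the lemma in Section~\ref{sec:two}, which bounds the damage done by deleting the mirror image of a cluster.

We have not been able to prove a bound with a universal constant and without sprinkling for undirected graphs.
That question remains open, as does the best constant in \eqref{eq:two}.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We drop $p$ from the notation.
Let $\sigma$ be the reflection of $\BB(G,H)$ which exchanges $x^-$ with $x^+$ and $e^-$ with $e^+$.
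It fixes the posts and preserves $\PP$.
Let $\pi$ be the projection from $\BB(G,H)$ to $G$.
For $X\subset V$ put $X^\pm:=\{x^\pm:x\in X\}$, and write $X^\pm\to y$ if $x\to y$ for some $x\in X^\pm$.
For $D\subset E$, we say that a connection holds \emph{in $D$} if it is realised by an open path which uses only copies of edges of $D$.
Fix $w$, and define
\[
a_D(X):=\PP(X^-\to w^-\text{ in }D),\qquad b_D(X):=\PP(X^-\to w^+\text{ in }D).
\]
For a set $B$ of vertices of $\BB(G,H)$, let $D(B)$ be the set of edges of $G$ whose tail is not in $\pi(B)$.
Passing from $E$ to $D(B)$ deletes the edges which leave a vertex of $B$ or of $\sigma B$, so what remains is again a bunkbed.

Suppose that $B$ is the cluster of a post and that $w^+\notin B$.
Deleting $B$ then destroys no connection to $w^+$, but deleting $\sigma B$ may do so.
The lemma bounds this loss by the probability that the same cluster reaches $w^-$.
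It holds for every directed graph.

\begin{lemma*}
Let $h$ be a post, let $B:=\{z:h\to z\}$, and let $X\subset V$.
Then the event
\[
M:=\{w^+\notin B\}\cap\{X^-\to w^+\}\cap\{X^-\not\to w^+\text{ in }D(B)\}
\]
satisfies $\PP(M)\leq\PP(w^-\in B)$.
\end{lemma*}

\begin{proof}
Fix an order on the vertices, and explore $B$ one vertex at a time, starting from $z_1:=h$.
In step $k$ we reveal the states of all edges with tail $z_k$.
Then $z_{k+1}$ is the first vertex outside $\{z_1,\dots,z_k\}$ which is the head of a revealed open edge.
If there is no such vertex we stop and set $N:=k$, so that $B=\{z_1,\dots,z_N\}$.
Put $D_k:=D(\{z_1,\dots,z_k\})$.
These sets decrease from $D_0=E$ to $D_N=D(B)$.
For $k\geq1$ define
\begin{align*}
M_k&:=\{N\geq k\}\cap\{X^-\to\sigma z_k\to w^+\text{ in }D_{k-1}\}\cap\{X^-\not\to w^+\text{ in }D_k\},\\
M_k'&:=\{N\geq k\}\cap\{X^+\to z_k\to w^-\text{ in }D_{k-1}\}\cap\{X^+\not\to w^-\text{ in }D_k\}.
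\end{align*}

We first show that $M\subset\bigcup_kM_k$.
On $M$, let $k\in\{1,\dots,N\}$ be the least index for which $X^-\not\to w^+$ in $D_k$.
Take an open path from $X^-$ to $w^+$ in $D_{k-1}$.
It uses a copy of an edge of $D_{k-1}\setminus D_k$, so it visits $z_k$ or $\sigma z_k$.
It cannot visit $z_k$, because $z_k\in B$ and $w^+\notin B$.
Hence $M_k$ occurs.

Next we show that $\PP(M_k)=\PP(M_k')$.
Condition on the first $k-1$ steps of the exploration.
They determine whether $N\geq k$, and in that case they determine $z_k$, $D_{k-1}$ and $D_k$.
They reveal neither copy of any edge of $D_{k-1}$.
The conditional law of these copies is therefore the original product law, which is invariant under $\sigma$.
Given the first $k-1$ steps, the events $M_k$ and $M_k'$ depend only on these copies, and $\sigma$ maps one event to the other.

Finally, the events $M_k'$ are pairwise disjoint, because on $M_k'$ the index $k$ is the least one for which $X^+\not\to w^-$ in $D_k$.
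Each of them implies $z_k\to w^-$, and so $w^-\in B$.
Therefore
\[
\PP(M)\leq\sum_k\PP(M_k)=\sum_k\PP(M_k')\leq\PP(w^-\in B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We prove that
\begin{equation}\label{eq:sets}
b_E(X)\leq2\,a_E(X)\qquad\text{for all }X\subset V,
\end{equation}
by induction on $|E|$.
The theorem is the case $X=\{v\}$.
Deleting edges preserves the assumption on $G$, so we may assume that $b_D\leq2a_D$ for every proper subset $D$ of $E$.
Let $X_0$ be the set of vertices of $X$ which are the tail of some edge.

If $X_0$ is empty, then $X^-$ reaches only itself.
In this case $w^+\in X^-$ forces $w\in H$, and so $w^-\in X^-$.
Hence \eqref{eq:sets} holds.
This includes the base case $E=\emptyset$.

Suppose next that $X_0$ contains a vertex $h\in H$.
Regard $h$ as a post, and let $B$ and $M$ be as in the lemma.
Put $s:=\PP(w^-\in B)$.
For any fixed set $B_0$, the event $\{B=B_0\}$ depends only on edges with tail in $B_0$.
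Given $B$, the copies of the edges of $D(B)$ therefore have their original law.
Since $h\in X^-$, the event $w^-\in B$ implies $X^-\to w^-$, and we obtain
\begin{equation}\label{eq:lower}
a_E(X)\geq s+\EE\big[\mathbf 1_{\{w^-\notin B\}}\,a_{D(B)}(X)\big].
\end{equation}
On the other hand, the definition of $M$ gives
\[
b_E(X)\leq\PP(w^+\in B)+\PP(M)+\EE\big[\mathbf 1_{\{w^+\notin B\}}\,b_{D(B)}(X)\big].
\]
Since $\sigma h=h$, the sets $B$ and $\sigma B$ have the same law.
Moreover $D(\sigma B)=D(B)$.
So the first term equals $s$, and in the last term we may replace $\{w^+\notin B\}$ by $\{w^-\notin B\}$.
The middle term is at most $s$ by the lemma.
Thus
\begin{equation}\label{eq:upper}
b_E(X)\leq2s+\EE\big[\mathbf 1_{\{w^-\notin B\}}\,b_{D(B)}(X)\big].
\end{equation}
The set $D(B)$ is a proper subset of $E$, because $h\in B$ and $h$ is the tail of an edge.
The induction hypothesis, together with \eqref{eq:lower} and \eqref{eq:upper}, gives \eqref{eq:sets}.

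It remains to treat the case that $X_0$ is nonempty and disjoint from $H$.
Choose $x\in X_0$ which is minimal for reachability in $G$.
This means that if $z\in X_0$ and $G$ has a path from $z$ to $x$, then $G$ also has a path from $x$ to $z$.
We claim that $\BB(G,H)$ has no path from $X^-$ to $x^+$, open or not.
Such a path would start at $z^-$ for some $z\in X_0$, and it would pass through a post $h$ in order to change bunks.
Its projection leads from $z$ through $h$ to $x$, and by minimality it can be continued back to $z$.
This is a closed walk through $h$, and it has positive length because $h\neq x$.
Hence some directed cycle meets $H$, contrary to the assumption.

Now let $e$ be an edge with tail $x$, let $y$ be its head, and put $D:=E\setminus\{e\}$.
By the claim, no path from $X^-$ uses $e^+$.
Opening $e^-$ has the same effect as adding $y^-$ to the sources.
Conditioning on the state of $e^-$ gives
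\begin{align*}
a_E(X)&=p_e\,a_D(X\cup\{y\})+(1-p_e)\,a_D(X),\\
b_E(X)&=p_e\,b_D(X\cup\{y\})+(1-p_e)\,b_D(X),
\end{align*}
and \eqref{eq:sets} follows from the induction hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:sprinkle}}

\begin{proof}[Proof of Theorem~\ref{thm:sprinkle}]
If $w\in H$, then $w^-=w^+$, and \eqref{eq:sprinkle} holds because $q\geq p$ and $\theta\leq1$.
So assume that $w\notin H$.
We say that an edge \emph{leads from $x$ to $y$} if a path may traverse it in that direction.

Sample a configuration $\omega$ from $\PP_p$.
Let $K^+$ be the set of $x\in V\setminus H$ for which an open path avoiding the posts leads from $x^+$ to $w^+$.
Define $K^-$ in the same way in the lower bunk.
These two sets contain $w$ and have the same law, which we call $\mu$.
The event $\{K^\pm=K\}$ depends only on the edges $e^\pm$ for which $e$ leads from $V\setminus H$ to $K$.

Fix a possible value $K$ with $v\notin K$.
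Let $R$ be the set of vertices of $\BB(G,H)$ which are reached from $v^-$ by open paths avoiding both copies of $K$.
It depends only on copies of edges with no endpoint in $K$.
Consider the edges of $G$ which lead to $K$ from a vertex $x\notin K$ with $x^-\in R$.
Let $F_0$ be the set of those with $x\notin H$, and let $F_1$ be the set of those with $x\in H$.
Define the random variable
\[
Z_K:=\prod_{e\in F_0}(1-p_e)\prod_{e\in F_1}(1-p_e)^2.
\]
For sets $K$ which contain $v$, put $Z_K:=0$.

We first bound the right side of \eqref{eq:sprinkle} from below.
Let $v\notin K$, and condition on $\{K^+=K\}$ and on $R$.
The edges $e^-$ for $e\in F_0\cup F_1$, and $e^+$ for $e\in F_1$, are not affected by this conditioning.
They are all closed with conditional probability $Z_K$.
In that case no open edge leads from $R$ to either copy of $K$.
Indeed, any other such edge would lead from some $x^+$ with $x\notin K\cup H$ to the upper copy of $K$, and it is closed because $K^+=K$.
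So $v^-\not\to w^+$, and summing over $K$ gives
\begin{equation}\label{eq:fail-across}
\PP_p(v^-\not\to w^+)\geq\sum_K\mu(K)\,\EE_p[Z_K].
\end{equation}

Now let $\omega'$ be an independent configuration in which $e^\pm$ is closed with probability $(1-p_e)^\theta$.
The union of $\omega$ and $\omega'$ has law $\PP_q$.
The sets $K^-$ and $R$ are still defined from $\omega$.
If $v\in K^-$, then $v^-\to w^-$.
Otherwise, condition on $\{K^-=K\}$ and on $R$.
If $e^-$ is open in the union for some $e\in F_0\cup F_1$, then $v^-\to w^-$ in the union.
The states of these edges are conditionally independent.
For $e\in F_0$, the edge $e^-$ is closed in $\omega$, so it is closed in the union with probability $(1-p_e)^\theta$.
For $e\in F_1$ the conditioning does not affect $e^-$, and it is closed in the union with probability $(1-p_e)^{1+\theta}\leq(1-p_e)^{2\theta}$.
Hence
\[
\PP_q(v^-\not\to w^-)\leq\sum_K\mu(K)\,\EE_p\big[Z_K^\theta\big]
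\leq\Big(\sum_K\mu(K)\,\EE_p[Z_K]\Big)^{\theta},
\]
where the last step is Jensen's inequality.
Together with \eqref{eq:fail-across} this proves \eqref{eq:sprinkle}.
The last assertion of the theorem follows from $(1-b)^\theta\leq1-\theta b$ for $b\in[0,1]$.
\end{proof}

\section{Proof of the corollary}

\begin{proof}[Proof of the corollary]
Let $S$ be a half-space of $\ZZ^d$ of one of the forms
\[
\{z:z_i\leq c\}\text{ with }2c\in\ZZ_{\geq0},
\qquad
\{z:z_i-z_j\leq c\}\text{ with }c\in\ZZ_{\geq0}\text{ and }i\neq j.
\]
Let $\rho$ be the reflection in its bounding hyperplane.
Then $0\in S$, and $\rho$ is an automorphism of $\ZZ^d$.
Every edge of $\ZZ^d$ lies in $S$, or lies in $\rho S$, or has the form $\{z,\rho z\}$.
Call the edges of the last kind \emph{crossing}.
We claim that
\begin{equation}\label{eq:reflect}
u_t(\rho x)\leq2\,u_t(x)\qquad\text{for all }x\in S.
\end{equation}

In the graphical construction of the contact process \cite{Lig}, each infection path up to time $t$ uses finitely many sites.
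So $u_t$ is the increasing limit of its analogues on finite sets.
It is therefore enough to prove \eqref{eq:reflect} for the process on a finite set $\Lambda=\rho\Lambda$ which contains $0$ and $x$.

Let $n$ be large, put $\varepsilon:=t/n$, and consider the Markov chain on subsets of $\Lambda$ with the following step.
First, each crossing edge is active with probability $\lambda\varepsilon$.
If an active edge has an infected endpoint, then both of its endpoints become infected.
Second, each site sends an arrow to itself with probability $1-\delta\varepsilon$, and sends an arrow along each incident edge which is not crossing with probability $\lambda\varepsilon$.
The new infected set consists of the sites which receive an arrow from an infected site.
All choices are independent.
The transition matrix is $I+\varepsilon Q+O(\varepsilon^2)$, where $Q$ is the generator of the contact process on $\Lambda$.
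Hence the law of the chain after $n$ steps converges to the law of that process at time $t$.

Condition on the sets of active edges in all $n$ steps.
Let $G$ have vertex set $(\Lambda\cap S)\times\{0,\dots,n\}$, with an edge $e$ from $(z,k)$ to $(z',k+1)$ whenever $z'$ is equal or adjacent to $z$.
This graph is acyclic.
Let $H$ consist of the vertices $(z,k)$ for which $\rho z=z$, or for which $\{z,\rho z\}$ is a crossing edge that is active in step $k+1$.
The vertices $(z,k)^-$ and $(z,k)^+$ represent the sites $z$ and $\rho z$.
Let $r$ be the probability of the arrow from $z$ to $z'$.
If $\rho$ fixes both $z$ and $z'$, then $e^-$ and $e^+$ together represent a single arrow, and we define $p_e$ by $(1-p_e)^2=1-r$.
Otherwise they represent two different arrows, and we put $p_e:=r$.
The conditional probabilities that $x$ and $\rho x$ are infected after $n$ steps are then
\[
\PP_p\big((0,0)^-\to(x,n)^-\big)\qquad\text{and}\qquad\PP_p\big((0,0)^-\to(x,n)^+\big).
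\]
Apply Theorem~\ref{thm:two}, average over the active edges, and let $n\to\infty$.
This proves \eqref{eq:reflect}.

The function $u_t$ is invariant under permutations and sign changes of the coordinates, so we may assume that $x$ and $y$ have nonnegative coordinates.
Part (1) is then \eqref{eq:reflect} for $S=\{z:z_i\leq(x_i+y_i)/2\}$.

For part (2) we use the same chain of reflections as for the Ising model.
Write $e_1$ for the first unit vector, and assume that $y_1=\|y\|_\infty$.
Applying part (1) once in each coordinate gives
\[
u_t(y)\leq2^d\,u_t(\|x\|_1e_1).
\]
For $j\geq2$, the half-space $\{z:z_1-z_j\leq x_1\}$ contains $x$, and its reflection changes the coordinates $(x_1,x_j)$ of $x$ into $(x_1+x_j,0)$.
Applying this step to the current point for $j=2,\dots,d$ in turn, we obtain from \eqref{eq:reflect} that
\[
u_t(\|x\|_1e_1)\leq2^{d-1}u_t(x).
\]
The two displays prove part (2).

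Finally, sum part (2) over all $x$ with $\|x\|_1\leq\|y\|_\infty$.
There are at least $c_d(1+\|y\|_\infty)^d$ such points for some $c_d>0$, and $\sum_xu_t(x)=\EE|\xi_t|$.
This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
E.~D. Andjel and M.~Sued, \emph{An inequality for oriented 2-D percolation}, In and Out of Equilibrium 2, Birkh\"auser, 2008, 21--30.

\bibitem{BK}
J.~van den Berg and J.~Kahn, \emph{A correlation inequality for connection events in percolation}, Ann. Probab. \textbf{29} (2001), 123--126.

\bibitem{dB}
P.~de Buyer, \emph{A proof of the bunkbed conjecture for the complete graph at $p=\frac12$}, arXiv:1604.08439.

\bibitem{Den}
R.~Denart, \emph{The bunkbed conjecture still holds for cactus graphs and for graphs with certain biconnected components}, arXiv:2506.09264.

\bibitem{GPZ}
N.~Gladkov, I.~Pak and A.~Zimin, \emph{The bunkbed conjecture is false}, Proc. Natl. Acad. Sci. USA \textbf{122} (2025), arXiv:2410.02545.

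\bibitem{Gray}
L.~F. Gray, \emph{Is the contact process dead?}, Mathematics of Random Media, Lectures in Appl. Math. 27, Amer. Math. Soc., 1991, 19--29.

\bibitem{Hag}
O.~H\"aggstr\"om, \emph{Probability on bunkbed graphs}, Proceedings of FPSAC, 2003.

\bibitem{HW}
J.~M. Hammersley and D.~J.~A. Welsh, \emph{First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory}, Bernoulli--Bayes--Laplace Anniversary Volume, Springer, 1965, 61--110.

\bibitem{HL}
P.~van Hintum and P.~Lammers, \emph{The bunkbed conjecture on the complete graph}, European J. Combin. \textbf{76} (2019), 175--177.

\bibitem{Hol}
L.~Hollom, \emph{The bunkbed conjecture is not robust to generalisation}, arXiv:2406.01790.

\bibitem{HKN}
T.~Hutchcroft, A.~Kent and P.~Nizi\'c-Nikolac, \emph{The bunkbed conjecture holds in the $p\uparrow1$ limit}, arXiv:2110.00282.

\bibitem{Lea}
M.~Leander, \emph{On the bunkbed conjecture}, Sj\"alvst\"andiga arbeten i matematik, Stockholm University, 2009.

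\bibitem{Lig}
T.~M. Liggett, \emph{Stochastic interacting systems: contact, voter and exclusion processes}, Springer, 1999.

\bibitem{Lin}
S.~Linusson, \emph{On percolation and the bunkbed conjecture}, Combin. Probab. Comput. \textbf{20} (2011), 103--117.

\bibitem{MMS}
A.~Messager and S.~Miracle-Sol\'e, \emph{Correlation functions and boundary conditions in the Ising ferromagnet}, J. Stat. Phys. \textbf{17} (1977), 245--262.

\bibitem{Prz}
T.~Przyby{\l}owski, \emph{The acyclic directed bunkbed conjecture is false}, arXiv:2506.22284.

\bibitem{Ric}
T.~Richthammer, \emph{Bunkbed conjecture for complete bipartite graphs and related classes of graphs}, arXiv:2204.12931.

\bibitem{Sch}
R.~Schrader, \emph{New correlation inequalities for the Ising model and $P(\phi)$ theories}, Phys. Rev. B \textbf{15} (1977), 2798--2803.

\end{thebibliography}
\end{document}
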